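\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{a4wide}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\overline{\partial}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\MA}{{\mathcal M}}
\newcommand{\om}{\omega_{mod}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title[Ricci flow on some surfaces of general type]
{A maximum principle approach to Ricci flow on some surfaces of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lott's theorem on biLipschitz models for the Ricci
flow on certain minimal surfaces of general type. It applies to every initial
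metric in the K\"ahler class of the model.
\end{abstract}


\maketitle

\section{Introduction} \label{sect1}

An immortal Ricci flow can behave differently on different parts of a manifold.
On a minimal surface of general type, the K\"ahler-Ricci flow expands linearly
away from the rational curves of self intersection $-2$, while those curves keep
their areas. When the curves are disjoint, Lott \cite{Lott} wrote down an
explicit family of metrics that interpolates between the two regimes, and stated
a rate at which the flow approaches it.

The purpose of this paper is to derive that result from the maximum principle
and standard interior estimates. The statement comes first, followed by a
discussion of the method.

Two metrics $g_1$ and $g_2$ on a manifold are called $K$-biLipschitz if
$K^{-1} g_1 \le g_2 \le K g_1$. We pass freely between a K\"ahler metric $g$ and
its K\"ahler form $\omega$. Throughout, $g_{mod}(t)$ is Lott's model flow; its
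definition is recalled in (\ref{3.3}).

\begin{theorem} \label{thm1}
Let $M$ be a minimal surface of general type such that every singular point of
its canonical model $X$ is a $\Z_2$-quotient singularity. Let $\{E_i\}$ be the
disjoint $(-2)$-curves contracted by $M \rightarrow X$, and choose numbers
$b_i > 0$. For large $t$, the associated model $g_{mod}(t)$ is a K\"ahler metric
on $M$, with the following properties.
\begin{itemize}
\item Its class is
$[\om(t)] = - \pi \sum_i b_i^{-1} [E_i] - 2 \pi t c_1(M)$.
\item Let $g(t)$, $t \ge T$, be the K\"ahler-Ricci flow starting from
$g_{mod}(T)$, or from any other K\"ahler metric in the class $[\om(T)]$.
Then for all $\epsilon > 0$ and $k \ge 0$,
\begin{equation} \label{1.1}
\max_M \left| \nabla^k \left( g(t) - g_{mod}(t) \right) \right|
= O \left( t^{- \frac23 + \epsilon} \right)
\end{equation}
as $t \rightarrow \infty$, where the norm and connection are those of
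$g_{mod}(t)$. In particular, $g(t)$ and $g_{mod}(t)$ are $K(t)$-biLipschitz with
$K(t) = 1 + O \left( t^{- \frac23 + \epsilon} \right)$.
\end{itemize}
\end{theorem}

\begin{corollary} \label{cor1}
For such a flow and any $m \in E_i$, the pointed flows $(M, g(s + \cdot), m)$
converge as $s \rightarrow \infty$, in the smooth Cheeger-Hamilton sense, to the
static flow $b_i^{-1} g_{EH}$, where $g_{EH}$ is the Eguchi-Hanson metric.
\end{corollary}

The case $g(T) = g_{mod}(T)$, $k = 0$ is \cite[Theorem 1]{Lott}. The extensions
to other initial metrics and to $k > 0$ take no additional work, and they answer
two of the questions raised in the introduction of \cite{Lott}. We do not
consider the refinement for complex hyperbolic $X$ in \cite[Theorem 2]{Lott}.

To explain the proof, write $\omega = \om + \ddb u$ and let $r$ be, roughly, one
plus the distance to $\bigcup_i E_i$. The model solves the potential flow
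equation up to an error of size $t^{-2/3}$. This is not integrable in time, so
it does not immediately give a bound on $u$. However, the error is supported
where $r \le C t^{1/6}$, and $1/r$ is strictly superharmonic on the
Eguchi-Hanson space. Using $1/r$ as a barrier, we find that $u$ is bounded.
Two more applications of the maximum principle show that $\omega$ is uniformly
equivalent to $\om$ and that $\partial_t u = O(t^{-1})$.

After that, time is just a parameter. The bound on $u$ makes $\omega$ close to
$\om$ wherever $r$ is large, and what remains is to carry this information in to
the curves. Away from the curves, $u$ is an even function on a region in $\R^4$
with a small Euclidean Laplacian. An even function has no linear term, so the
oscillation of $u$ on spheres decays quadratically as one moves inward, down to
a certain radius. The maximum principle extends the estimate to the inside of
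these spheres. Each repetition of the argument halves the gap between the known
exponent and $\frac23$.

The proof in \cite{Lott} is perturbative. It adapts the linear theory in weighted
parabolic H\"older spaces of Brendle and Kapouleas \cite{BK} to immortal flows,
produces the solution by the Schauder fixed point theorem, and then improves the
rate using decay of $u$. Here there is no linear operator to invert and no fixed
point problem, and $u$ is not required to decay. We also do not use the hierarchy
of approximate solutions in \cite[Section 3]{Lott}; only the order of magnitude
of the one correction term in the model matters.

There is other earlier work to mention. Tsuji \cite{Tsuji} and Tian and Zhang
\cite{TZ} proved that $t^{-1} g(t)$ converges smoothly, away from the curves, to
the K\"ahler-Einstein metric of $X$. Guo, Song and Weinkove \cite{GSW} proved
Gromov-Hausdorff convergence. Deruelle and Ozuch \cite{DO} used parabolic gluing
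to construct nonK\"ahler flows from which Ricci flat ALE spaces bubble off.
As for our tools, the model is due to Lott, and Lemma \ref{lem1} is essentially a
coarse form of his estimates for it. Lemma \ref{lem4} is the second order estimate of
Aubin \cite{Aubin} and Yau \cite{Yau}, in Cao's parabolic version \cite{Cao}.
Combinations such as $t \partial_t u - u$ are familiar from \cite{TZ,SW}, and
powers of the radius are standard barriers on ALE spaces; cf.
\cite[Chapter 8]{Joyce}.

The paper is organized in the following way. Section \ref{sect2} collects the
standard facts that we quote. Section \ref{sect3} describes the model flow and
the barrier. The three parabolic estimates are in Section \ref{sect4}, and the
proofs of Theorem \ref{thm1} and Corollary \ref{cor1} are completed in Section
\ref{sect5}.

\section{Background} \label{sect2}

In this section we state three results about the K\"ahler-Ricci flow and record
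some formulas for the Eguchi-Hanson metric. A dot denotes $\partial_t$, and
$\triangle_\omega = g^{\overline{j} i} \partial_i \overline{\partial}_j$.

\subsection{K\"ahler-Ricci flow}

The flow equation is $\dot{\omega} = - \Ric(\omega)$, where locally
$\Ric(\omega) = - \ddb \log \det (g_{i \overline{j}})$. We use the following.

\begin{enumerate}
\item[(A)] If $M$ is compact and $K_M$ is nef, as in Theorem \ref{thm1}, then the
flow starting from any K\"ahler metric exists for all later times \cite{TZ}.
\item[(B)] If $\omega(t)$ is a solution and $\widehat{\omega}$ is a fixed K\"ahler
metric then
\[
(\partial_t - \triangle_\omega) \log \Tr_{\widehat{\omega}} \omega
\le C \Tr_\omega \widehat{\omega},
\]
where $C$ depends only on the dimension and a bound for the curvature of
$\widehat{\omega}$ \cite{Cao}, \cite[Section 2]{SW}.
\item[(C)] Let $\omega(s)$, $s \in [-\tau, 0]$, be a solution on the unit ball of
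$\C^2$ that is $K$-biLipschitz to the Euclidean metric for all $s$. Then on the
ball of radius $\frac14$, each derivative of $\omega(0)$ is bounded in terms of
its order, $K$ and $\tau$ \cite[Corollary 1.2]{ShW}.
\end{enumerate}

\subsection{Eguchi-Hanson metric}

Let $E$ be the zero section of $Y = T^* \C P^1$, and identify $Y - E$ with
$(\C^2 - \{0\})/\Z_2$, with coordinates $w$. As $|w|^4$ is the squared norm for a
Hermitian metric on the fibers, the function
\begin{equation} \label{2.1}
r = \left( 1 + |w|^4 \right)^{1/4}
\end{equation}
is smooth on $Y$. Put
\begin{equation} \label{2.2}
\phi_{EH} = r^2 + \frac12 \log \frac{r^2 - 1}{r^2 + 1}
= r^2 - \log (r^2 + 1) + \log |w|^2.
\end{equation}
Then $\ddb \phi_{EH}$ extends to a K\"ahler form $\omega_{EH}$ on $Y$, the
Eguchi-Hanson metric \cite{EH}, for which $E$ has area $2 \pi$.
At infinity, $\phi_{EH} - |w|^2$ and $\phi_{EH} - r^2$ are $O(|w|^{-2})$, and each
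derivative gains a factor of $|w|^{-1}$.

With $\eta = |w|^2$ we have $\eta \, d\phi_{EH}/d\eta = r^2$. So the eigenvalues
of $\omega_{EH}$ relative to the Euclidean metric are $r^2/\eta$ and $\eta/r^2$,
whose product is one. For a function $h(\eta)$, it follows that
$\triangle_{EH} h = \eta r^{-2} h' + r^2 \eta^{-1} (\eta h')'$. In particular,
\begin{equation} \label{2.3}
\triangle_{EH} \, r^2 = 2, \qquad
\triangle_{EH} \, r^{-1} = - \tfrac14 r^{-3} - \tfrac34 r^{-7}.
\end{equation}

\section{Model flow} \label{sect3}

In this section we recall the model, estimate how far it is from being a
K\"ahler-Ricci flow, and construct the barrier. Positive constants $C$ and $c$
are independent of $t$ and can change from line to line. Local constructions are
made near each $E_i$ separately, and we usually drop the index $i$.

Let $\omega_{KE}$ be the orbifold K\"ahler metric on $X$ with
$\Ric(\omega_{KE}) = - \omega_{KE}$ \cite{Kobayashi}. Take Bochner coordinates
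$z$ \cite{Bochner} on the local uniformization at a singular point, defined for
$|z| < 2\delta$. That is, $\omega_{KE}$ has a real analytic potential $\phi_{KE}$
equal to $|z|^2$ plus terms of degree at least two in both $z$ and
$\overline{z}$. Such coordinates are unique up to a unitary map, so $\Z_2$ acts
by $z \rightarrow -z$ and $\phi_{KE}$ is even. We have
\begin{equation} \label{3.1}
\phi_{KE} = |z|^2 + O(|z|^4), \qquad
\log \det \left( \partial_i \overline{\partial}_j \phi_{KE} \right) = \phi_{KE},
\end{equation}
the latter because the difference of the two sides is pluriharmonic and has no
purely holomorphic or antiholomorphic terms. For small $\delta$, the sets
$\{|z| < \delta\}$ give disjoint neighborhoods $U = U_i$ of the curves in $M$.

At time $t$, we identify $U$ with a domain in $Y$ by $w = \sqrt{bt} \, z$. This
makes $r$ a time dependent function on $U$. Outside of $\bigcup_i U_i$, set
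$r = \sqrt{t}$. Thus $1 \le r \le C \sqrt{t}$ on $M$. Define potentials on
$U - E$ by
\begin{align} \label{3.2}
\phi_0 & = 2(t \log t - t) + b^{-1} \phi_{EH}(w), \\
\phi_1 & = \phi_0 + \frac{1}{3 b^2 t}
\left( \frac12 |w|^4 + \log \frac{r^2 + 1}{2} \right), \notag \\
\phi_X & = 2(t \log t - t) + t \phi_{KE}(z). \notag
\end{align}
Fix a smooth nonincreasing function $\sigma$ that is $1$ on $[0, \frac12]$ and $0$
on $[1, \infty)$. The model of \cite[Section 4]{Lott} is given on $U$ by
\begin{equation} \label{3.3}
\om = \ddb \phi_{mod}, \qquad
\phi_{mod} = \sigma(t^{1/3} |z|) \, \phi_1 +
\left( 1 - \sigma(t^{1/3} |z|) \right) \phi_X,
\end{equation}
and on the rest of $M$ by $\om = t \omega_{KE}$.

Put $\omega_0 = \ddb \phi_0$, the pullback of $b^{-1} \omega_{EH}$ to $U$. For a
time dependent tensor $S$ on a part of $U$, we write $S = \OO(W)$ if
\[
\left| \nabla^k (t \partial_t)^j S \right| \le C_{jk} \, W r^{-k}
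\quad \text{for all } j,k \ge 0,
\]
using the norm and connection of $\omega_0(t)$. Time derivatives are taken at a
fixed point of $M$. Since $t \partial_t w = \frac12 w$, the operator
$t \partial_t$ acts on tensors pulled back from $Y$ as the Lie derivative along a
dilation vector field, which is smooth on $Y$. Hence $\omega_0 = \OO(1)$ and
$r^a = \OO(r^a)$ for all $a$. Also $\sigma(t^{1/3}|z|) = \OO(1)$.

\begin{lemma} \label{lem1}
For large $t$, the following hold.
\begin{enumerate}
\item The form $\om$ is K\"ahler. On $U$, it is uniformly equivalent to $\omega_0$
and $\om - \omega_0 = \OO(r^2/t)$.
\item $|t \dot{\omega}_{mod} - \om| \le C r^{-4}$ on $M$.
\item There is a smooth function $f$ on $M$ with
$\dot{\omega}_{mod} + \Ric(\om) = \ddb f$ and
\[
|f| + t |\dot{f}| \le C \left( r + t^{1/6} \right)^{-4}.
\]
\item $[\om] = - \pi \sum_i b_i^{-1} [E_i] - 2 \pi t c_1(M)$.
\end{enumerate}
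\end{lemma}
\begin{proof}
The function $\phi_1 - \phi_0$ is smooth on $U$ and is $\OO(r^4/t)$. Where
$|z| \ge \frac12 t^{-1/3}$ we have $r \ge c t^{1/6}$, so by (\ref{3.1}),
\[
\phi_X - \phi_0 = t \left( \phi_{KE} - |z|^2 \right) -
b^{-1} \left( \phi_{EH} - |w|^2 \right)
= \OO(r^4/t) + \OO(r^{-2}) = \OO(r^4/t).
\]
Therefore $\psi = \phi_{mod} - \phi_0$ is smooth on $U$ and is $\OO(r^4/t)$, which
gives $\om - \omega_0 = \OO(r^2/t)$. On the cap $\{|z| \le t^{-1/3}\}$ we have
$r \le C t^{1/6}$, and so
\begin{equation} \label{3.4}
r^2/t \le C t^{-2/3} \le C \left( r + t^{1/6} \right)^{-4}.
\end{equation}
On the rest of $U$, both $\om = t \omega_{KE}$ and $\omega_0$ are uniformly
equivalent to the Euclidean metric in $w$. This proves (1).

The form in (2) vanishes outside of the caps. On a cap, up to $\OO(r^2/t)$ it
equals $t \dot{\omega}_0 - \omega_0 = b^{-1} \ddb (r^2 - \phi_{EH})$, which is
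$\OO(r^{-4})$. Now (2) follows from (\ref{3.4}).

On $U - E$, put
$f = \dot{\phi}_{mod} - \log \det (\partial_i \overline{\partial}_j \phi_{mod})$,
in the $z$-coordinates. By (\ref{3.1}) it vanishes outside of the cap, and we
extend it by zero. Since $\dot{\phi}_0 = 2 \log t + r^2/(bt)$ and
$\det (\partial_i \overline{\partial}_j \phi_0) = t^2$, on the cap we have
\[
f = \frac{r^2}{bt} + \dot{\psi} - \log \frac{\om^2}{\omega_0^2} = \OO(r^2/t).
\]
This is smooth across $E$, and (3) follows from (\ref{3.4}).

Finally, $\om - t \dot{\omega}_{mod}$ is closed and compactly supported in the
disk bundles $U_i$, so its class is $\sum_i a_i [E_i]$ for some $a_i \in \R$.
The area of $E_i$ is $2 \pi b_i^{-1}$ at all times, so integration over $E_i$
gives $-2 a_i = 2 \pi b_i^{-1}$. By (3),
$[\dot{\omega}_{mod}] = - 2 \pi c_1(M)$. This proves (4).
\end{proof}

From here on, norms and covariant derivatives refer to $g_{mod}(t)$.
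By Lemma \ref{lem1}(1), the model has bounded geometry at scale $r$, in the
following sense. Each $m \in M$ is the center of a holomorphic chart $N_{m,t}$,
parametrized by the unit ball of $\C^2$, on which $r$ is uniformly comparable to
$r(m,t)$ and in which $r(m,t)^{-2} \om(t)$ is uniformly equivalent to the
Euclidean metric, with uniformly bounded derivatives of each order. Indeed, where
$|w| \le 1$ we use a finite atlas for this compact part of $Y$. Where $|w| > 1$
and $|z| \le \delta/2$, we use the Euclidean ball of radius $|w|/2$ around $w$.
Elsewhere we use a finite atlas for a compact subset of the regular part of $X$.
Note that $N_{m,t} \subset U$ if $|z| \le \delta/2$ at $m$.
In particular, the curvature of $\om$ is uniformly bounded. Lemma \ref{lem1}(2)
also gives $|\dot{\omega}_{mod}| \le C/t$.

Put $\chi = \sigma(2|z|/\delta)$. The barrier $B$ is defined to be $\chi/r$ on
each $U_i$ and zero elsewhere.

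\begin{lemma} \label{lem2}
For large $t$, we have $0 \le B \le 1$,
$|\partial \overline{\partial} B| \le C r^{-3}$ and
\[
(\partial_t - \triangle_{mod}) B \ge c r^{-3} - C t^{-3/2}.
\]
\end{lemma}
\begin{proof}
On $U$ we have $B = \OO(r^{-1})$, so
$|\partial \overline{\partial} B| \le C r^{-3}$ and $|\dot{B}| \le C r^{-1} t^{-1}$.
Where $|z| \ge \delta/4$, and outside of $\bigcup_i U_i$, we have
$r \ge c \sqrt{t}$ and every term in the inequality is $O(t^{-3/2})$. Where
$|z| < \delta/4$, equation (\ref{2.3}) and Lemma \ref{lem1}(1) give
\[
(\partial_t - \triangle_{mod}) B \ge \tfrac{b}{4} r^{-3} - C r^{-1} t^{-1}.
\]
As $r^{-1} t^{-1} = (r^{-3})^{1/3} (t^{-3/2})^{2/3}$, Young's inequality finishes
the proof.
\end{proof}

\section{Parabolic estimates} \label{sect4}

In this section we bound the potential, the metric and the time derivative of the
potential, in that order.

Let $\omega(t)$ be a flow as in Theorem \ref{thm1}. By (A), it exists for all
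$t \ge T$. Constants can now depend on this flow. Since everything is bounded on
compact time intervals, we are free to increase $T$. Put
\[
F = \log \frac{\omega^2}{\om^2}, \qquad
\MA(v) = \log \frac{(\om + \ddb v)^2}{\om^2}.
\]
Choose $u(T)$ so that $\omega(T) = \om(T) + \ddb u(T)$, and define $u(t)$ by
$\dot{u} = F - f$. Using Lemma \ref{lem1}(3) and
$\ddb F = \Ric(\om) - \Ric(\omega)$, we see that $\omega - \om - \ddb u$ is
constant in time, and hence zero. Thus
\begin{equation} \label{4.1}
\omega = \om + \beta, \qquad \beta = \ddb u, \qquad \dot{u} = \MA(u) - f.
\end{equation}
We only apply $\MA$ to functions $v$ for which $\om + \ddb v$ is positive. It has
two elementary properties. First, $\MA(v_1) \le \MA(v_2)$ at a local maximum of
$v_1 - v_2$. Second,
\begin{equation} \label{4.2}
|\MA(v) - \triangle_{mod} v| \le C |\partial \overline{\partial} v|^2
\end{equation}
as long as $\om + \ddb v$ is uniformly equivalent to $\om$.

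\begin{lemma} \label{lem3}
$|u| \le C$.
\end{lemma}
\begin{proof}
Lemma \ref{lem1}(3) gives $|f| \le C t^{-1/6} r^{-3}$. Put $v_\pm = \pm \kappa B$.
If we fix a small $\kappa > 0$ and then take $t$ large, Lemma \ref{lem2} and
(\ref{4.2}) give
\[
\pm \left( \dot{v}_\pm - \MA(v_\pm) + f \right) \ge
c \kappa r^{-3} - C \kappa^2 r^{-6} - C t^{-1/6} r^{-3} - C t^{-3/2}
\ge - C t^{-3/2}.
\]
By (\ref{4.1}), it follows that $\partial_t (u - v_+) \le C t^{-3/2}$ at a spatial
maximum of $u - v_+$, and $\partial_t (u - v_-) \ge - C t^{-3/2}$ at a spatial
minimum of $u - v_-$. Since $t^{-3/2}$ is integrable and $v_\pm$ are bounded, so
is $u$.
\end{proof}

Write $\Box = \partial_t - \triangle_\omega$, and let $\lambda_1, \lambda_2$ be
the eigenvalues of $\omega$ relative to $\om$. As
$\triangle_\omega u = 2 - \Tr_\omega \om$, we have
\begin{equation} \label{4.3}
\Box u = \sum_j \left( \log \lambda_j + \lambda_j^{-1} - 1 \right) - f.
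\end{equation}

\begin{lemma} \label{lem4}
$C^{-1} \om \le \omega \le C \om$.
\end{lemma}
\begin{proof}
Let $H$ be either $\log \Tr_{mod} \omega = \log(\lambda_1 + \lambda_2)$ or
$-F = - \log (\lambda_1 \lambda_2)$. It suffices to bound both from above. In
both cases,
\[
\Box H \le C_1 \left( 1 + \lambda_1^{-1} + \lambda_2^{-1} \right).
\]
In the first case this is (B), the time dependence of $\om$ adding a term that is
at most $C |\dot{\omega}_{mod}|$. In the second case it follows from
$\Box (-F) = \Tr_\omega \Ric(\om) + \Tr_{mod} \dot{\omega}_{mod}$.
With $A = C_1 + 1$, equation (\ref{4.3}) gives
\[
\Box (H - Au) \le C - \sum_j \left( \lambda_j^{-1} + A \log \lambda_j \right).
\]
The function $\lambda^{-1} + A \log \lambda$ tends to $+\infty$ at both ends of
$(0, \infty)$. So if the maximum of $H - Au$ on $M \times [T, T']$ occurs after
time $T$, then at that point $\lambda_1$ and $\lambda_2$ lie in a compact subset
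of $(0, \infty)$ that is independent of $T'$, and $H \le C$ there.
By Lemma \ref{lem3}, $H \le C$ everywhere.
\end{proof}

\begin{lemma} \label{lem5}
$|\dot{u}| \le C t^{-1}$ and $|F| \le C t^{-2/3}$.
\end{lemma}
\begin{proof}
We first correct $B$ to a barrier for $\Box$. By Lemmas \ref{lem2} and \ref{lem4},
and since $r \ge 1$,
\[
\Box B \ge c r^{-3} - C |\beta| r^{-3} - C t^{-3/2}
\ge \tfrac{c}{2} r^{-3} - C |\beta|^2 - C t^{-3/2}.
\]
The function $\log \lambda + \lambda^{-1} - 1$ is positive except for a
nondegenerate minimum at $\lambda = 1$. So (\ref{4.3}) and Lemma \ref{lem4} give
$\Box u \ge C^{-1} |\beta|^2 - C t^{-1/6} r^{-3}$. For a suitable constant $A$
and large $t$, the bounded function $\widetilde{B} = B + Au$ therefore satisfies
\[
\Box \widetilde{B} \ge \tfrac{c}{4} r^{-3} - C t^{-3/2}.
\]

Next, (\ref{4.1}) implies that
$\Box \dot{u} = (\Tr_\omega - \Tr_{mod}) \dot{\omega}_{mod} - \dot{f}$ and
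$\Box u = \dot{u} + (\Tr_\omega - \Tr_{mod}) \om$. Hence
\[
\Box (t \dot{u} - u) =
(\Tr_\omega - \Tr_{mod}) (t \dot{\omega}_{mod} - \om) - t \dot{f}.
\]
By Lemmas \ref{lem1} and \ref{lem4}, the right-hand side is at most $C r^{-4}$ in
magnitude. For large $A'$ we get
$\Box \big( \pm (t \dot{u} - u) - A' \widetilde{B} \big) \le C t^{-3/2}$, and the
maximum principle shows that $t \dot{u} - u$ is bounded. Then
$|\dot{u}| \le C t^{-1}$ by Lemma \ref{lem3}, and
$|F| = |\dot{u} + f| \le C t^{-2/3}$ by Lemma \ref{lem1}(3).
\end{proof}

\section{Proof of Theorem \ref{thm1}} \label{sect5}

In this section we first show that the derivatives of $u$ are controlled by its
local oscillation. We then estimate the oscillation near the curves, working on
one time slice at a time.

We write $P \lesssim Q$ if for every $\epsilon > 0$ there is a constant
$C_\epsilon$ so that $P \le C_\epsilon t^\epsilon Q$ for large $t$, uniformly in
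the spatial variables. For example, $\log t \lesssim 1$.

\begin{lemma} \label{lem6}
For each $k \ge 1$, at $(m,t)$ we have
$r^k |\nabla^k u| \lesssim t^{-1} + \osc_{N_{m,t}} u(t)$.
\end{lemma}
\begin{proof}
Here $r$ stands for the number $r(m,t)$. Since $|\dot{\omega}_{mod}| \le C/t$,
Lemma \ref{lem4} shows that $\omega(t')$ is uniformly equivalent to $\om(t)$ for
$t' \in [t/2, t]$. Since $r^2 \le Ct$, there is a fixed $\tau > 0$ so that (C)
applies to the flow $s \mapsto r^{-2} \omega(t + r^2 s)$, $s \in [-\tau, 0]$, in
the chart $N_{m,t}$. Hence all derivatives of $r^{-2} \beta(t)$ are uniformly
bounded on the ball of radius $\frac14$.

So the bounded function $v = r^{-2} (u(\cdot, t) - u(m,t))$ has a Euclidean
Laplacian that is bounded in every $C^n$-norm there. By interior estimates for
the Laplacian, $\|v\|_{C^n} \le C_n$ on the ball of radius $\frac18$. Put
$\mu = r^{-2} (t^{-1} + \osc_{N_{m,t}} u(t))$. Then $|v| \le \mu$ and
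$\mu \ge c t^{-2}$. On that ball, interpolation gives
\[
\|v\|_{C^k} \le C \|v\|_{C^0}^{1 - k/n} \|v\|_{C^n}^{k/n}
\le C \mu^{1 - k/n} \le C t^{2k/n} \mu.
\]
As $n$ is arbitrary and $r^k |\nabla^k u|(m,t) \le C r^2 \|v\|_{C^k}$, the lemma
follows.
\end{proof}

In particular, Lemma \ref{lem3} implies that for all $k \ge 0$,
\begin{equation} \label{5.1}
|\nabla^k u| \lesssim r^{-k} \quad \text{on } M.
\end{equation}
Now fix one of the curves $E$ and a point $e \in E$. Put
$\widetilde{u} = u - u(e,t)$.

\begin{lemma} \label{lem7}
$|\widetilde{u}| \lesssim t^{-2/3} r^2$ on $U$.
\end{lemma}
\begin{proof}
For $p \in [0, \frac23)$, consider the statement
\begin{equation} \label{5.2}
|\widetilde{u}| \lesssim t^{-p} + t^{-2/3} r^2 \quad \text{on } U.
\end{equation}
It holds for $p = 0$ by Lemma \ref{lem3}. We will show that if it holds for $p$
then it holds for $\frac{p}{2} + \frac13$. The resulting exponents tend to
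$\frac23$, so the lemma will follow from the definition of $\lesssim$.

\smallskip
\emph{Step 1: the Euclidean Laplacian.}
Assume (\ref{5.2}). By Lemma \ref{lem6}, for $|z| \le \delta/2$ we have
\begin{equation} \label{5.3}
r^k |\nabla^k \widetilde{u}| \lesssim t^{-p} + t^{-2/3} r^2.
\end{equation}
Let $\triangle$ be the Laplacian of $\R^4$ in the $w$-coordinates. Where
$|w| \ge \frac12$, the form $b \, \om$ is uniformly equivalent to the Euclidean
one and differs from it by $O(r^{-4} + r^2/t)$. As $\MA(u) = F$, inequality
(\ref{4.2}) gives
\[
|\triangle u| \le C |F| + C \left( |\beta| + r^{-4} + r^2/t \right) |\beta|
\lesssim t^{-2/3} + r^{-2} |\beta| \lesssim t^{-2/3} + t^{-p} r^{-4}
\]
for $|w| \ge \frac12$ and $|z| \le \delta/2$. The second inequality uses Lemma
\ref{lem5} and the bound $|\beta| \lesssim r^{-2}$ from (\ref{5.1}). The third
uses (\ref{5.3}).

Put $v = \chi \cdot (1 - \sigma(|w|)) \, \widetilde{u}$. This is a smooth even
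function of $w \in \R^4$, supported in $\{|w| \le C \sqrt{t}\}$. In
$\triangle v$, the terms containing derivatives of $\sigma(|w|)$ are supported in
$\{|w| \le 1\}$ and are $\lesssim t^{-p}$, by (\ref{5.3}). Those containing
derivatives of $\chi$ are $\lesssim t^{-1}$, by (\ref{5.1}). Hence
\begin{equation} \label{5.4}
|\triangle v| \lesssim t^{-2/3} + t^{-p} (1 + |w|)^{-4} \quad \text{on } \R^4.
\end{equation}

\smallskip
\emph{Step 2: oscillation on spheres.}
Let $1 \le \rho \le t^{1/3}$. For large $t$, we have $v = \widetilde{u}$ on the
sphere $\{|w| = \rho\}$. Since $v$ is even and compactly supported,
\[
v(w) = - \frac{1}{4 \pi^2} \int_{\R^4} G(w,y) \, \triangle v(y) \, dy, \qquad
G(w,y) = \frac12 \left( |w-y|^{-2} + |w+y|^{-2} \right).
\]
The Taylor expansion of $G$ in $w$ has no linear term, so
$\big| G(w,y) - |y|^{-2} \big| \le C \rho^2 |y|^{-4}$ when $|w| = \rho$ and
$|y| \ge 2\rho$. Thus, on the sphere, $v(w)$ differs from the constant
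$- \frac{1}{4\pi^2} \int_{|y| \ge 2\rho} |y|^{-2} \triangle v \, dy$ by at most
\[
C \rho^{-2} \int_{|y| \le \rho/2} |\triangle v| \, dy +
C \rho^2 \sup_{\rho/2 \le |y| \le 2 \rho} |\triangle v| +
C \rho^2 \int_{2\rho \le |y| \le C \sqrt{t}} |y|^{-4} |\triangle v| \, dy.
\]
Inserting (\ref{5.4}), and absorbing factors of $\log t$ from the two integrals,
we obtain
\begin{equation} \label{5.5}
\osc_{\{|w| = \rho\}} u \lesssim t^{-2/3} \rho^2 + t^{-p} \rho^{-2}.
\end{equation}

\smallskip
\emph{Step 3: oscillation inside of the spheres.}
Let $D_\rho$ be the compact domain $\{|w| \le \rho\}$ in $M$, which contains $E$.
On it, $|\partial \overline{\partial} r^2| \le C$ and
$\triangle_{mod} \, r^2 = 2b + O(t^{-1/3})$, by (\ref{2.3}) and Lemma
\ref{lem1}(1). Put $a = A t^{-2/3}$. If we fix a large $A$ and then take $t$
large, (\ref{4.2}) and Lemma \ref{lem5} give
\[
\MA(- a r^2) < \MA(u) < \MA(a r^2) \quad \text{on } D_\rho.
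\]
So $u + a r^2$ has no interior maximum and $u - a r^2$ has no interior minimum.
Together with (\ref{5.5}), this shows that
\begin{equation} \label{5.6}
\max_{D_\rho} |\widetilde{u}| \le \osc_{D_\rho} u \le
\osc_{\partial D_\rho} u + C a \rho^2
\lesssim t^{-2/3} \rho^2 + t^{-p} \rho^{-2}.
\end{equation}
At a point with $|w| \le t^{1/3}$, apply (\ref{5.6}) with
$\rho = \max \big( |w|, t^{\frac16 - \frac{p}{4}} \big)$. The result is
\[
|\widetilde{u}| \lesssim t^{- \frac{p}{2} - \frac13} + t^{-2/3} r^2.
\]
At a point with $|w| > t^{1/3}$, the same bound holds because $\widetilde{u}$ is
bounded and $t^{-2/3} r^2 \ge 1$. This is (\ref{5.2}) for
$\frac{p}{2} + \frac13$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The claims about the model are parts (1) and (4) of Lemma \ref{lem1}. In the
region $|z| \le \delta/2$ around each $E_i$, Lemmas \ref{lem6} and \ref{lem7} give
\[
|\nabla^k (\omega - \om)| \le C |\nabla^{k+2} u| \lesssim t^{-2/3} r^{-k}
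\le t^{-2/3}.
\]
On the rest of $M$ we have $r \ge c \sqrt{t}$, and (\ref{5.1}) gives
$|\nabla^k (\omega - \om)| \lesssim t^{-1}$. This proves (\ref{1.1}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Identify $U_i$ with a domain in $Y$ by $w = \sqrt{b_i s} \, z$. These
identifications fix $m$, and the domains exhaust $Y$ as $s \rightarrow \infty$.
Then $\omega_0(s + \tau)$ becomes the pullback of $b_i^{-1} \omega_{EH}$ by the
dilation with factor $\sqrt{1 + \tau/s}$, which tends to the identity. By Lemma
\ref{lem1}(1) and (\ref{1.1}), $g(s + \tau)$ converges to $b_i^{-1} g_{EH}$, with
all spatial derivatives, uniformly on compact subsets of $Y \times \R$. The time
derivatives converge because of the flow equation.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aubin} T. Aubin, \'Equations du type Monge-Amp\`ere sur les
vari\'et\'es k\"ahl\'eriennes compactes, Bull. Sci. Math. 102 (1978), 63--95.

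\bibitem{Bochner} S. Bochner, Curvature in Hermitian metric, Bull. Amer. Math.
Soc. 53 (1947), 179--195.

\bibitem{BK} S. Brendle and N. Kapouleas, Gluing Eguchi-Hanson metrics and a
question of Page, Comm. Pure Appl. Math. 70 (2017), 1366--1401.

\bibitem{Cao} H.-D. Cao, Deformation of K\"ahler metrics to K\"ahler-Einstein
metrics on compact K\"ahler manifolds, Invent. Math. 81 (1985), 359--372.

\bibitem{DO} A. Deruelle and T. Ozuch, Orbifold singularity formation along
ancient and immortal Ricci flows, arXiv:2410.16075.

\bibitem{EH} T. Eguchi and A. Hanson, Self-dual solutions to Euclidean gravity,
Ann. Physics 120 (1979), 82--106.

\bibitem{GSW} B. Guo, J. Song and B. Weinkove, Geometric convergence of the
K\"ahler-Ricci flow on complex surfaces of general type, Int. Math. Res. Not.
(2016); arXiv:1505.00705.

\bibitem{Joyce} D. Joyce, \emph{Compact manifolds with special holonomy}, Oxford
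University Press, 2000.

\bibitem{Kobayashi} R. Kobayashi, Einstein-K\"ahler $V$-metrics on open Satake
$V$-surfaces with isolated quotient singularities, Math. Ann. 272 (1985),
385--398.

\bibitem{Lott} J. Lott, Long-time behavior of Ricci flow on some complex
surfaces, arXiv:2501.12759, version dated May 3, 2026.

\bibitem{ShW} M. Sherman and B. Weinkove, Interior derivative estimates for the
K\"ahler-Ricci flow, Pacific J. Math. 257 (2012), 491--501.

\bibitem{SW} J. Song and B. Weinkove, Lecture notes on the K\"ahler-Ricci flow,
arXiv:1212.3653; published in \emph{An introduction to the K\"ahler-Ricci flow},
Lecture Notes in Math. 2086, Springer, 2013.

\bibitem{TZ} G. Tian and Z. Zhang, On the K\"ahler-Ricci flow on projective
manifolds of general type, Chinese Ann. Math. Ser. B 27 (2006), 179--192.

\bibitem{Tsuji} H. Tsuji, Existence and degeneration of K\"ahler-Einstein metrics
on minimal algebraic varieties of general type, Math. Ann. 281 (1988), 123--133.

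\bibitem{Yau} S.-T. Yau, On the Ricci curvature of a compact K\"ahler manifold
and the complex Monge-Amp\`ere equation, I, Comm. Pure Appl. Math. 31 (1978),
339--411.

\end{thebibliography}

\end{document}
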